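\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Rloc}{R_{\mathrm{loc}}}
\newcommand{\Rbar}{\bar{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact sequential reductions between statistical experiments,\\ at the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
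\maketitle

\begin{abstract}
An exact simulator reads i.i.d.\ observations from an unknown law $P$ and writes i.i.d.\ observations whose law is exactly $Q_{\theta(P)}$, where $(Q_\theta)$ is a chosen smooth parametric family. We determine how many observations it must read for each one that it writes. The answer is the largest ratio of Kullback--Leibler divergences between $P$ and an alternative, measured in the target and in the source. No simulator does better at any $P$, and one simulator attains this rate almost surely in finite models, at interior points of smooth parametric models, and in the nonparametric model of all laws on a bounded interval. Two-point testing is therefore the only obstacle to converting one experiment into another. We also show that sub-Gaussian observations of unknown law and unknown mean can be converted, at rate one, into exactly Gaussian observations with the same mean. A similar statement holds for every regular exponential family. Any confidence sequence or sequential test for the parametric family then applies to the nonparametric class with identical coverage and power, using asymptotically no more data.
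\end{abstract}

\section{Introduction}

Most sequential methods were designed for Gaussian observations, and most data are not Gaussian. The usual remedy is a normal approximation, which gives up finite-sample guarantees. An alternative, developed by \citet{robbins1970} and \citet{howard2020,howard2021}, rests on the fact that some Gaussian arguments use only a bound on the cumulant-generating function (CGF). Linear and mixture boundaries remain valid for every sub-Gaussian law, and likewise in other ``sub-$\psi$'' classes. But this route covers only methods derived from exponential supermartingales, and it yields inequalities where the Gaussian theory has identities. \citet[Section 7.2]{howard2021} end by asking about optimality, about sample sizes, and about whether the gains of group sequential methods survive in nonparametric settings.

Behind these questions lies a more basic one: how much of the parametric theory carries over to a nonparametric model, and at what cost in observations? We show that for i.i.d.\ data all of it does, and we find the cost. Rather than adapt each method to the data, we convert the data.

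As a first example, let $X_1,X_2,\dots$ be i.i.d.\ and 1-sub-Gaussian, with unknown law and unknown mean $\mu\in\R$. Corollary~\ref{cor:subpsi} gives a randomized algorithm that reads the $X_t$ in order and writes a sequence $Y_1,Y_2,\dots$. If $N_n$ is the number of observations read when $Y_n$ is written, then
\begin{equation}\label{eq:intro}
Y_1,Y_2,\dots\ \text{ are i.i.d.\ } \mathcal N(\mu,1),
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{N_n}{n}\le 1\quad\text{a.s.}
\end{equation}
In general, let the data come from a law $P$ in a model $\cP$, and suppose we want observations from $Q_{\theta(P)}$. Our main result, Theorem~\ref{thm:main}, identifies the best possible limit of $N_n/n$ in a broad class of models as
\begin{equation}\label{eq:rate}
R(P):=\sup_{P'\in\cP,\;P'\ne P}\
\frac{\KL\big(Q_{\theta(P)}\,\|\,Q_{\theta(P')}\big)}{\KL(P\,\|\,P')}.
\end{equation}
The conversion has the following properties.
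\begin{enumerate}
\item[(E1)] \textbf{Exact}: the output has precisely the target law at every sample size, so even events of exponentially small probability transfer.
\item[(E2)] \textbf{Free of the parameter}: one output stream serves for all null and alternative hypotheses. The algorithm is not given a hypothesized value of $\theta$.
\item[(E3)] \textbf{Sequential}: the output never ends, and any stopping rule may be applied to it.
\item[(E4)] \textbf{Optimal at each law}: in the cases listed in Theorem~\ref{thm:main}(c), a single algorithm attains \eqref{eq:rate} simultaneously at all $P$.
\end{enumerate}
The result is structural. Exactness is nonasymptotic, but the rate is a first-order limit, and we have not tried to make the algorithm practical.

\subsection{Related work}

Finite-sample nonparametric procedures have recently caught up with several Gaussian benchmarks. Building on betting confidence sequences \citep{wsr2024}, \citet{mtr2026} and \citet{rmt2026} attain the Gaussian quantile at a fixed time, and the latter also attain the iterated logarithm constant. \citet{ming2026} prove the efficiency of Gaffke's interval. \citet{mathis2026} extend group sequential boundaries to continuous monitoring, with asymptotic validity. These papers construct particular procedures whose behavior is Gaussian in the limit. Several of them allow martingale dependence, which we do not.

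Our question belongs to the comparison of experiments \citep{blackwell1953}. When a small total variation error is allowed, Le Cam's theory compares smooth experiments through their Fisher information \citep{lecam1986}; \citet{lou2024} give explicit approximate reductions between some location models. When exactness is required at \emph{fixed} sample sizes, the answer involves all R\'enyi divergences. This was shown by \citet{mu2021} for two parameter values, and extended by \citet{farooq2024} to finitely many, using multivariate divergences. For two parameter values and a Brownian source, \citet{morris2019} show that sequential sampling can generate any experiment, with an expected duration given by Kullback--Leibler divergences. These are the closest antecedents of \eqref{eq:rate}. We know of no corresponding result for a continuum of parameters or for a nonparametric source.

Exact simulation from a coin of unknown bias is the Bernoulli factory problem of \citet{keane1994}. Its efficiency for a single output is studied by \citet{nacu2005}, \citet{huber2016} and \citet{mendo2019}. \citet{huber2017} obtains an exact gamma pivot for a Bernoulli mean, and \citet{jacob2015} prove impossibility results for unrestricted real-valued inputs.

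Several of our tools are borrowed. The lower bound is a change of measure in the manner of \citet{wald1945}. Adding noise to an asymptotically normal estimator is Le Cam's device. The conditioning argument in Lemma~\ref{lem:dom} is due to \citet{csiszar1984}, and Lemma~\ref{lem:coin} adapts the recursion of \citet{keane1994}. The main new step is Theorem~\ref{thm:block}, which gives a sampler that works at the optimal rate and whose density lies \emph{pointwise below} the target density under every law in the model.

\subsection{Outline}

Section~\ref{sec:prelim} defines simulators, targets and sources. Section~\ref{sec:main} states the main theorem and describes the algorithm. Section~\ref{sec:apps} treats sub-$\psi$ classes, confidence sequences, bounded observations and Bernoulli factories. Section~\ref{sec:testing} discusses sequential testing. The main results are proved in Appendix~\ref{app:main}, and the remaining ones in Appendix~\ref{app:other}.

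\section{Preliminaries: simulators, targets and sources}\label{sec:prelim}

The observations $X_1,X_2,\dots$ are i.i.d.\ with law $P$, known only to lie in a set $\cP$ of laws on a Polish space $\cX$. The parameter is a map $\theta:\cP\to\Theta$, where $\Theta\subset\R^d$ is compact and convex. We call $(\cP,\theta)$ the \emph{source}. The \emph{target} is a family $(Q_\theta)_{\theta\in\Theta}$ of laws on a Polish space $\cY$. Let $U$ be an independent uniform random seed, and let $\cF_t:=\sigma(U,X_1,\dots,X_t)$.

\begin{definition}[Exact simulator]
An \emph{exact simulator} consists of $(\cF_t)$-stopping times $N_1\le N_2\le\cdots$ and $\cF_{N_n}$-measurable outputs $Y_n$ such that, under every $P\in\cP$, each $N_n$ is a.s.\ finite and $Y_1,Y_2,\dots$ are i.i.d.\ with law $Q_{\theta(P)}$.
\end{definition}

\begin{definition}[Smooth family]\label{def:smooth}
The family $(Q_\theta)$ is \emph{smooth} if it extends to an open convex set $\Theta^\circ\supset\Theta$, on which it has positive densities $q_\theta$ with respect to a $\sigma$-finite measure $dy$, and the following hold.
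\begin{enumerate}[label=(\roman*)]
\item The map $\theta\mapsto\log q_\theta(y)$ is $C^3$. Its partial derivatives of orders one to three are bounded in absolute value by a function $M(y)$ with $\int e^{aM(y)}\sup_\theta q_\theta(y)\,dy<\infty$ for some $a>0$.
\item The map $\theta\mapsto Q_\theta$ is injective, and the Fisher information $I(\theta)$ is nonsingular.
\end{enumerate}
\end{definition}

Regular minimal exponential families are smooth on compact convex subsets of the mean space, and so are the Cauchy and logistic location families. The target is always assumed smooth. We write
\[
K(\theta,\theta'):=\KL(Q_\theta\|Q_{\theta'}),\qquad
q^n_\theta(y):=\prod_{i=1}^n q_\theta(y_i),\qquad
S_{\theta_0}:=\theta_0+I(\theta_0)^{-1}\nabla\log q_{\theta_0}.
\]

The source may be much larger. Fix continuous functions $g_j:\cX\to[-1,1]$ such that $d_w(F,P):=\sum_{j\ge1}2^{-j}|\E_Fg_j-\E_Pg_j|$ metrizes weak convergence. We ask that $\theta$ have a locally unbiased estimator near each law.

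\begin{definition}[Regular source]\label{def:regular}
The source is \emph{regular} if there are a statistic $G:\cX\to\R^p$, statistics $T_{P_0}:\cX\to\R^d$ for $P_0\in\cP$, and constants $a,C>0$ with the following properties. Put
\[
D(F,P):=d_w(F,P)+|\E_FG-\E_PG|,\qquad \Sigma(P):=\Cov_P(T_P).
\]
Then $\cP$ is compact in the metric $D$, and for all $P,P_0\in\cP$,
\begin{enumerate}
\item[(R1)] $\E_P|G|^2\le C$ and $\E_P\exp(a|T_{P_0}|)\le C$;
\item[(R2)] $|\E_PT_{P_0}-\theta(P)|\le C\,d_w(P,P_0)^2$;
\item[(R3)] $|\theta(P)-\theta(P_0)|+\|\Sigma(P)-\Sigma(P_0)\|+\|\Cov_P(T_{P_0})-\Sigma(P_0)\|\le C\,D(P,P_0)$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:sources}
The following sources are regular (Appendix~\ref{app:example}).
\begin{enumerate}[label=(\alph*)]
\item \emph{Finite models.} $\cP$ is finite and $\theta$ is arbitrary. Here $\Sigma=0$.
\item \emph{Smooth parametric models.} $\cP=(P_\beta)_{\beta\in B}$ is a smooth family on a compact convex set $B$, with Fisher information $I_{\rm src}$, and $\theta=\varphi(\beta)$ for a map $\varphi$ that is $C^2$ near $B$. The map need not be injective, so nuisance parameters are allowed. Here $\Sigma=\varphi' I_{\rm src}^{-1}\varphi'^{\top}$, where $\varphi'$ is the Jacobian.
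\item \emph{Mean models.} $\cP$ is any weakly compact set of laws on $\R^d$ with $\sup_P\E_Pe^{a|X|}<\infty$, and $\theta(P)$ is the mean. Here $\Sigma(P)$ is the covariance matrix.
\end{enumerate}
\end{example}

\section{The exchange rate}\label{sec:main}

\subsection{The main theorem}

Recall $R(P)$ from \eqref{eq:rate}, where an empty supremum is zero. For a regular source, let $\Rloc(P)$ be the largest eigenvalue of $I(\theta(P))\Sigma(P)$. This is the rate that a comparison of asymptotic variances would suggest. Put $\Rbar:=\max\{R,\Rloc\}$.

\begin{theorem}[Exchange rate]\label{thm:main}
Let the target be smooth.
\begin{enumerate}[label=(\alph*)]
\item For any source, any exact simulator and any $P\in\cP$,
\[
\liminf_{n\to\infty}N_n/n\ge R(P)\qquad P\text{-a.s.}
\]
\item For any regular source there is an exact simulator such that, for every $P\in\cP$,
\[
\limsup_{n\to\infty}N_n/n\le\Rbar(P)\qquad P\text{-a.s.}
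\]
\item We have $\Rbar(P)=R(P)$, so that the simulator in (b) satisfies $N_n/n\to R(P)$ a.s., in each of these cases: the model is finite; the model is smooth parametric and $P=P_\beta$ with $\beta$ interior to $B$; the model is a mean model that contains all sufficiently small exponential tilts of $P$.
\end{enumerate}
\end{theorem}

Part (a) says that a simulator cannot create evidence against an alternative $P'$. Part (b) is the substance. It is proved in two stages: we first produce almost all of the target law at the right cost, and then supply the missing part exactly.

\subsection{A sampler that stays below the target}\label{sec:fast}

\begin{theorem}[Dominated sampler]\label{thm:block}
Let the source be regular and the target smooth, and put $f:=\exp(-\sqrt{\log n})$. For all large $n$ there is a randomized algorithm that reads $O(n)$ observations, and at most $(\sup_\cP\Rbar+o(1))n$, and then either fails or returns a point of $\cY^n$. Under every $P\in\cP$:
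\begin{enumerate}[label=(\alph*)]
\item the returned point has a sub-probability density $\ell_P$ satisfying $\ell_P(y)\le(1-f)\,q^n_{\theta(P)}(y)$ for all $y$;
\item with probability at least $1-5f$, the algorithm does not fail and reads at most $(\Rbar(P)+o(1))n$ observations. This last $o(1)$ is deterministic but may depend on $P$.
\end{enumerate}
\end{theorem}

Here is the algorithm. Set
\[
L:=\log n,\qquad \rho:=n^{-1/3},\qquad \eps:=L^{-1/8},\qquad r:=L^{1/3}.
\]
Fix a compact convex neighborhood $\Theta_1\subset\Theta^\circ$ of $\Theta$, and a finite set $\cP_n\subset\cP$ that is $\rho$-dense for $D$.

\paragraph{Step 1: choose a sample size.}
Read $\lceil n^{5/6}\rceil$ observations, and let $P_0\in\cP_n$ be closest in $D$ to their empirical law. Write $\theta_0:=\theta(P_0)$, $I_0:=I(\theta_0)$, $\Sigma_0:=\Sigma(P_0)$ and $\tau(F):=\E_FT_{P_0}$. Among laws $F$ on $\cX$ that integrate $G$ and $T_{P_0}$, consider the convex set
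\[
\cA:=\{F:\ D(F,P_0)\le4\rho,\ \ |\tau(F)-\theta_0|\le L\rho\}.
\]
Define
\begin{equation}\label{eq:Rn}
R_n(P_0):=\max\Big\{\eps,\ \Rloc(P_0),\ \sup_{F,P'}\frac{K(\tau(F),\theta(P'))}{\KL(F\|P')}\Big\},
\end{equation}
where the supremum runs over $F\in\cA$ and $P'\in\cP$ with $|\tau(F)-\theta(P')|\ge n^{-1/2}$.

\paragraph{Step 2: estimate.}
Read $N:=\lceil(1+\eps)nR_n(P_0)\rceil$ more observations, with empirical law $\hat P$. Fail if $\hat P\notin\cA$. Otherwise put $\hat\theta:=\tau(\hat P)$.

\paragraph{Step 3: add the missing noise.}
Put $\Gamma:=I_0^{-1}-(n/N)\Sigma_0$. The choice of $N$ ensures that $(\eps/2)I_0^{-1}\preceq\Gamma\preceq I_0^{-1}$. Define a Gaussian bump and its truncation,
\[
b_0(u):=\det(I_0\Gamma)^{-1/2}e^{-u^\top\Gamma^{-1}u/2},\qquad
b(u):=b_0(u)\min\{1,(r-|u|)_+\}.
\]
For $y\in\cY^n$ let $z=z(y):=n^{-1}\sum_iS_{\theta_0}(y_i)$, and let
\[
\cG:=\Big\{y:\ \sup_{\theta\in\Theta_1}\Big\|\frac1n\sum_{i=1}^n\nabla^2\log q_\theta(y_i)-\E_{\theta_0}\nabla^2\log q_\theta\Big\|\le n^{-1/4}\Big\}.
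\]
Set
\begin{equation}\label{eq:kappa}
\kappa(y):=q^n_{z}(y)\;b\big(\sqrt n(z-\hat\theta)\big)\;\mathbf 1_{\cG}(y),\qquad Z:=\int\kappa(y)\,dy,
\end{equation}
with $\kappa(y)=0$ where $b$ vanishes. We will see that $|Z-1|\le f$. With probability $(1-3f)Z$, return a draw from $\kappa/Z$. Otherwise fail.

\medskip
To see why this works, note that $q_\theta^n(y)\approx q_z^n(y)e^{-nK(z,\theta)}$ on $\cG$. Domination therefore amounts to showing that the bump in \eqref{eq:kappa} has expectation at most about $e^{-nK(z,\theta(P))}$, for every $z$ and every $P$. When $z$ is close to $\theta(P)$, this is a normal approximation, and it is where $\Rloc$ enters. When $z$ is far from $\theta(P)$, the data must imitate some law in $\cA$. The probability of doing so is governed by Kullback--Leibler divergence, and this is where $R$ enters.

\subsection{Repairing the failures}

If the sampler fails, we draw from the density proportional to $q^n_{\theta(P)}-\ell_P$. That density depends on the unknown $P$, but Theorem~\ref{thm:block}(a) keeps it away from zero, which is enough. Call $h:\cP\to\R$ \emph{estimable} if for each $\delta>0$ some statistic $\hat h$ of finitely many observations has $\sup_P\E_P|\hat h-h(P)|\le\delta$.

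\begin{lemma}[Coins]\label{lem:coin}
If $h$ is estimable and $\delta\le h\le1-\delta$ for some $\delta>0$, then there is an algorithm that a.s.\ reads finitely many observations and returns $1$ with probability exactly $h(P)$, for every $P\in\cP$.
\end{lemma}

These coins drive a rejection sampler for the missing part. The repair may be very expensive. We apply the construction to blocks of growing length, so that almost surely it is needed only finitely often.

\subsection{Unimprovability of the mode of convergence}

One might hope to replace the almost sure bound in \eqref{eq:intro} by a bound on $\E N_n$. This is impossible.

\begin{proposition}\label{prop:mean}
Let the source be the 1-sub-Gaussian laws on $\R$ with mean $\mu\in[-1,1]$, and let the target be $\mathcal N(\mu,1)$. Every exact simulator has $\E_PN_1=\infty$ for every $P$ supported on $[-1/2,1/2]$.
\end{proposition}

\section{Applications}\label{sec:apps}

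\subsection{Sub-$\psi$ classes}

Let $(Q_\theta)$ be a regular minimal natural exponential family on $\R^d$, parametrized by its mean. Let $\psi_\theta(\lambda):=\log\E_\theta e^{\lambda^\top(Y-\theta)}$ be its centered CGF, as in \citet[Section 4.4]{howard2021}. For a compact convex subset $\Theta$ of the mean space, let $\cP_\psi$ consist of all laws $P$ with mean $\theta(P)\in\Theta$ such that
\[
\log\E_Pe^{\lambda^\top(X-\theta(P))}\le\psi_{\theta(P)}(\lambda)\qquad\text{for all }\lambda\in\R^d.
\]
The Gaussian family gives the sub-Gaussian laws. The Poisson family gives a class containing sums of independent Bernoulli variables.

\begin{corollary}\label{cor:subpsi}
There is an exact simulator from $\cP_\psi$ to $(Q_\theta)$ with $\limsup_nN_n/n\le1$ a.s.\ under every $P\in\cP_\psi$. If $\Theta$ has more than one point, no simulator has a smaller rate at $P=Q_\theta$. For the family $\mathcal N(\theta,1)$ on $\R$, these statements also hold with $\Theta=\R$.
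\end{corollary}

A CGF bound is usually read as saying that the Chernoff bounds of the parametric family remain valid. Corollary~\ref{cor:subpsi} shows that it says far more. Up to a factor $1+o(1)$ in sample size, the parametric family is the least informative part of its class, for all decision problems about $\theta$ at once.

\subsection{Exact confidence sequences from any Gaussian boundary}

Let $(X_t)$ be i.i.d.\ and 1-sub-Gaussian with mean $\mu\in\R$, and run the simulator of Corollary~\ref{cor:subpsi}. Let $n(t)$ be the number of outputs written after $t$ observations, and let $\bar Y_n$ be the average of the first $n$ outputs. The next statement is immediate.

\begin{corollary}\label{cor:cs}
Let $u:\mathbb N\to(0,\infty]$ be arbitrary. Let $\alpha$ be the probability that a standard Gaussian random walk has absolute value at least $u(n)$ at some time $n$. Then
\[
\mathrm{CI}_t:=\bigcap_{n\le n(t)}\Big(\bar Y_n-\frac{u(n)}n,\ \bar Y_n+\frac{u(n)}n\Big)
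\]
satisfies $\Pb(\forall t:\mu\in\mathrm{CI}_t)=1-\alpha$, and $\liminf_tn(t)/t\ge1$ a.s.
\end{corollary}

The boundary need not be concave or of mixture type. It may be finite only at a few planned looks, as in group sequential designs. With several independent streams, one simulator per stream lets any Gaussian multi-arm or bandit procedure run on sub-Gaussian arms, with the same law for its decisions.

\subsection{Bounded observations}

Let $\cP$ be all laws on $[0,1]$, let $\theta(P)$ be the mean, and let $\sigma^2$ be the variance. This model is closed under tilting, so its optimal rate is $R(P)$ at every $P$.

\begin{corollary}\label{cor:bounded}
\begin{enumerate}[label=(\alph*)]
\item For the target $\mathcal N(\theta,1)$, we have $1/25\le R(P)\le1/4$ for every $P$.
\item For the Cauchy location family with scale $s>0$,
\[
\frac{\sigma^2}{2s^2}\le R(P)\le\frac{\sigma^2+4s}{2s^2}.
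\]
\end{enumerate}
\end{corollary}

Part (a) shows that $R$ can be far larger than $\Rloc=\sigma^2$. A small sample variance cannot rule out rare large observations with Gaussian certainty, so exact Gaussian output cannot adapt to a small variance. Part (b) restores adaptivity by changing the target. A Cauchy observation carries Fisher information $1/(2s^2)$, so each bounded observation yields information at least $1/(\sigma^2+4s)$. Thus bounded data reduce exactly to a one-parameter location model, with an efficiency arbitrarily close to that of the sample mean and with no knowledge of $\sigma$.

If the observations are dependent but have a constant conditional mean, randomized rounding to $\{0,1\}$ makes them i.i.d. The Gaussian rate $1/4$ is therefore available under martingale dependence too.

\subsection{Bernoulli factories}

Write $\mathrm{kl}$ for the Bernoulli divergence. Applying Theorem~\ref{thm:main} to Example~\ref{ex:sources}(b) gives the optimal long-run rate of a smooth Bernoulli factory.

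\begin{corollary}
Let $0<p_1<p_2<1$, and let $\varphi$ be $C^2$ near $[p_1,p_2]$ with values in $(0,1)$. Coins of unknown bias $p\in[p_1,p_2]$ can be converted into i.i.d.\ coins of bias $\varphi(p)$ so that, for every $p\in(p_1,p_2)$,
\[
\frac{N_n}{n}\to\sup_{q\in[p_1,p_2],\,q\ne p}\frac{\mathrm{kl}(\varphi(p),\varphi(q))}{\mathrm{kl}(p,q)}\qquad\text{a.s.}
\]
No algorithm has a smaller rate at any such $p$.
\end{corollary}

The limit $q\to p$ of this ratio is the Cram\'er--Rao expression that appears in the lower bound of \citet{mendo2019}.

\section{Implications for sequential hypothesis testing}\label{sec:testing}

\paragraph{Two-point tests are the only obstruction.}
To reject $P'$ at a small level $\alpha$ when $P$ is true, Wald's sequential probability ratio test needs about $\log(1/\alpha)/\KL(P\|P')$ observations. So $R(P)$ is the largest ratio between the sample sizes that the source and the target need for such a test. In the cases of Theorem~\ref{thm:main}(c), a source that keeps pace with the target on these simplest problems keeps pace on every problem, including composite tests, estimation and selection. Sequential sampling is essential here. With a fixed number of Bernoulli($p$) inputs, every output probability is a polynomial in $p$, so not even one $\mathcal N(p,1)$ variable can be produced.

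\paragraph{Tests with a bounded sample size.}
For testing, the repair step can be skipped. Take any test based on $n$ target observations, with level $\alpha$ on $\Theta_0\subset\Theta$ and power function $\pi(\theta)$. Apply it to the output of Theorem~\ref{thm:block}, and do not reject if the sampler fails. By (a), the new test has level $\alpha$ on the whole composite null $\{P:\theta(P)\in\Theta_0\}$. By (a) and (b), its power is at least $\pi(\theta(P))-5f$. For a sub-$\psi$ class it reads at most $(1+o(1))n$ observations. The level $\alpha$ may be exponentially small in $n$, a regime that an approximation in total variation with polynomial error cannot reach.

\section{Summary and future work}

We have shown that the cost of exact sequential simulation is a ratio of Kullback--Leibler divergences. As a consequence, sub-$\psi$ classes inherit the entire sequential theory of their parametric prototypes, at no first-order cost.

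Several questions remain. Our $o(1)$ terms decay slowly, and the true second-order cost is unknown. Proposition~\ref{prop:mean} relies on unbounded observations, so the rate $R(P)$ may also be attainable in expectation for bounded sources. For a general regular source the two bounds of Theorem~\ref{thm:main} can differ, because the statistics $T_{P_0}$ need not be efficient. Finally, it would be useful to have a computationally efficient simulator, and a theory for dependent sources.

\appendix

\section{Proofs of main results}\label{app:main}

Unless we say otherwise, the constants $c,C$ and the symbols $O(\cdot),o(\cdot)$ depend only on the source and the target. In particular they are uniform in $P$, $P_0$, $y$ and the data. We take $n$ large throughout. Note that $f$ exceeds every fixed negative power of $n$, while $L$, $1/\eps$ and $e^{Cr^2}$ are all $n^{o(1)}$.

\subsection{Standard facts}

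\begin{enumerate}
\item[(F1)] For $F$-integrable $h$, we have $\KL(F\|P)\ge\E_Fh-\log\E_Pe^h$. Also, $\KL$ is jointly lower semicontinuous under weak convergence \citep[Lemma 1.4.3]{dupuis1997}. Pinsker's inequality gives $d_w(F,P)^2\le2\KL(F\|P)$.

\item[(F2)] Let $\xi_i$ be i.i.d.\ centered vectors in $\R^d$ with covariance $V$ and $\E|\xi_i|^3\le C$. Let $h$ be $\Lambda$-Lipschitz, and let $\zeta\sim\mathcal N(0,V')$. Then
\[
\Big|\E h\Big(m^{-1/2}\sum_{i\le m}\xi_i\Big)-\E h(\zeta)\Big|\le C'\Lambda\big(m^{-1/6}+\|V-V'\|^{1/2}\big).
\]
Indeed, Gaussian smoothing at scale $s$ changes $h$ by $O(\Lambda s)$ and makes its third derivatives $O(\Lambda/s^2)$. Apply Lindeberg's replacement with $s=m^{-1/6}$, and then use $\|V^{1/2}-V'^{1/2}\|\le\|V-V'\|^{1/2}$.

\item[(F3)] Suppose that $|h_\theta|\le M$ and $|h_\theta-h_{\theta'}|\le M|\theta-\theta'|$ for $\theta,\theta'\in\Theta_1$. For i.i.d.\ $Y_i$, we have $\E\sup_\theta|n^{-1}\sum_ih_\theta(Y_i)-\E h_\theta|\le C(\E M^2/n)^{1/2}$ \citep[Example 19.7 and Corollary 19.35]{vdv1998}.

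\item[(F4)] If $\hat P$ is the empirical law of $m$ observations from $P\in\cP$, then (R1) and Cauchy--Schwarz give $\E D(\hat P,P)+\E|\tau(\hat P)-\tau(P)|\le Cm^{-1/2}$.
\end{enumerate}

\begin{lemma}\label{lem:smooth}
For a smooth family, the following hold on $\Theta_1$.
\begin{enumerate}[label=(\alph*)]
\item $(\theta,\theta')\mapsto\E_\theta\nabla^2\log q_{\theta'}$ is Lipschitz. On the diagonal it equals $-I(\theta)$, and the eigenvalues of $I(\theta)$ lie in $[c,C]$.
\item With $\Delta=\theta-\theta'$, we have $K(\theta,\theta')=\frac12\Delta^\top I(\theta)\Delta+O(|\Delta|^3)$, $\ c|\Delta|^2\le K(\theta,\theta')\le C|\Delta|^2$, and $|\nabla_\theta K(\theta,\theta')|\le C|\Delta|$.
\item $S_{\theta_0}$ has a uniformly bounded exponential moment, $\E_\theta S_{\theta_0}=\theta+O(|\theta-\theta_0|^2)$, and $\Cov_\theta S_{\theta_0}=I(\theta_0)^{-1}+O(|\theta-\theta_0|)$.
\end{enumerate}
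\end{lemma}

\begin{proof}
Suppose $|g|$ is bounded by a polynomial in $M$. Definition~\ref{def:smooth}(i) and dominated convergence show that $\theta\mapsto\E_\theta g$ has bounded first and second derivatives, with gradient $\E_\theta[g\nabla\log q_\theta]$. This gives the usual score identities and (a). Taylor's formula in $\theta'$ gives the expansion in (b), and the two-sided bound follows from injectivity and compactness. Also $\nabla_\theta K=\E_\theta[(\log q_\theta-\log q_{\theta'})\nabla\log q_\theta]=O(|\Delta|)$. For (c), note that $|S_{\theta_0}|\le C(1+M)$, and that $\theta\mapsto\E_\theta\nabla\log q_{\theta_0}$ vanishes at $\theta_0$ with Jacobian $I(\theta_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:block}}

We first control the sample size.

\begin{lemma}\label{lem:usc}
If $n_j\to\infty$ and $P_{0,j}\to P$ in $(\cP,D)$, then $\limsup_jR_{n_j}(P_{0,j})$ is finite and at most $\Rbar(P)$.
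\end{lemma}

\begin{proof}
The function $\Rloc$ is continuous, so only the supremum in \eqref{eq:Rn} matters. Take admissible pairs $(F_j,P_j)$. Write $T_j:=T_{P_{0,j}}$, $w_j:=\E_{F_j}T_j$ and $\Delta_j:=w_j-\theta(P_j)$, so that $|\Delta_j|\ge n_j^{-1/2}$. By passing to a subsequence we may assume that $P_j\to P'$ in $\cP$, and that
\[
K(w_j,\theta(P_j))/\KL(F_j\|P_j)\to x\in[0,\infty].
\]
It suffices to show that $x$ is finite and at most $\Rbar(P)$. Note that $F_j\to P$ weakly and $w_j\to\theta(P)$.

If $P'\ne P$, lower semicontinuity gives $x\le K(\theta(P),\theta(P'))/\KL(P\|P')$. This is finite and at most $R(P)$.

Now let $P'=P$, so that $\Delta_j\to0$. We may assume $x>0$, and then $\KL(F_j\|P_j)=O(|\Delta_j|^2)$ along the sequence. By (R2), Pinsker's inequality and $d_w(F_j,P_{0,j})\le4n_j^{-1/3}$,
\[
|\E_{P_j}T_j-\theta(P_j)|\le C\big(\KL(F_j\|P_j)+n_j^{-2/3}\big)=o(|\Delta_j|).
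\]
By (R3), $\Cov_{P_j}T_j\to\Sigma:=\Sigma(P)$. Write $I:=I(\theta(P))$ and fix $\Lambda>\Rloc(P)$, so that $I\Sigma I\preceq\Lambda I$. Apply (F1) with $h=t_j^\top T_j$, where $t_j:=I\Delta_j/\Lambda$. The exponential moment in (R1) allows a uniform second-order expansion of the CGF, which gives
\[
\KL(F_j\|P_j)\ge t_j^\top\Delta_j-\tfrac12t_j^\top\Sigma t_j-o(|\Delta_j|^2)
\ge\frac{\Delta_j^\top I\Delta_j}{2\Lambda}-o(|\Delta_j|^2).
\]
Since $K(w_j,\theta(P_j))=\frac12\Delta_j^\top I\Delta_j+o(|\Delta_j|^2)$, we get $x\le\Lambda$.
\end{proof}

By compactness, Lemma~\ref{lem:usc} shows that $R_n(P_0)$ is bounded, and at most $\sup_\cP\Rbar+o(1)$, uniformly in $P_0$. This proves the deterministic bounds on the number of observations. In particular $\eps n\le N\le Cn$. Both $b_0$ and $b$ are at most $(2/\eps)^{d/2}$, and their Lipschitz constants are $n^{o(1)}$.

In the next three lemmas we condition on Step 1 and treat $P_0$ as an arbitrary fixed element of $\cP_n$. Whenever $\kappa(y)\neq0$, we have $y\in\cG$ and $|z-\theta_0|\le L\rho+r/\sqrt n\le2L\rho$. In particular $z\in\Theta_1$.

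\begin{lemma}\label{lem:lik}
If $y\in\cG$ and $|z-\theta_0|\le2L\rho$, then for all $\theta\in\Theta_1$,
\[
\Big|\log\frac{q^n_\theta(y)}{q^n_z(y)}+nK(z,\theta)\Big|\le n^{-1/13}\big(1+nK(z,\theta)\big).
\]
\end{lemma}

\begin{proof}
Let $H(\theta):=n^{-1}\log(q^n_\theta(y)/q^n_z(y))+K(z,\theta)$, so that $H(z)=0$. Its Hessian is
\[
n^{-1}\sum_i\nabla^2\log q_\theta(y_i)-\E_z\nabla^2\log q_\theta,
\]
which has norm at most $n^{-1/4}+CL\rho\le2n^{-1/4}$. Its gradient at $z$ is the average score at $z$. By the definition of $z$, the average score at $\theta_0$ equals $I_0(z-\theta_0)$. Between $\theta_0$ and $z$, the average Hessian of the log-likelihood is $-I_0+O(n^{-1/4})$. Hence $\nabla H(z)=O(n^{-1/4}L\rho)$, and
\[
n|H(\theta)|\le CLn^{-1/12}\sqrt n|\theta-z|+Cn^{-1/4}\,n|\theta-z|^2.
\]
Now use $n|\theta-z|^2\le CnK(z,\theta)$.
\end{proof}

\begin{lemma}\label{lem:mass}
If $|\hat\theta-\theta_0|\le L\rho$, then $|Z-1|\le f$.
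\end{lemma}

\begin{proof}
Let $y$ consist of $n$ independent draws from $Q_{\hat\theta}$, and put $W:=\sqrt n(z-\hat\theta)$. Then
\[
Z=\E\Big[\frac{q^n_z(y)}{q^n_{\hat\theta}(y)}\,b(W)\,\mathbf 1_\cG\Big].
\]
On $\cG\cap\{|W|\le r\}$, Lemmas~\ref{lem:smooth} and \ref{lem:lik} show that the likelihood ratio is $\exp(W^\top I_0W/2+O(r^2n^{-1/13}))$. The function $h(u):=e^{u^\top I_0u/2}b(u)$ has supremum and Lipschitz constant $n^{o(1)}$. By (F3), Lemma~\ref{lem:smooth}(a) and Markov's inequality, $\Pb(\cG^c)\le Cn^{-1/4}$. Therefore $Z=\E h(W)+O(n^{-1/14})$.

By Lemma~\ref{lem:smooth}(c), $W$ is a normalized i.i.d.\ sum with mean $O(\sqrt nL^2\rho^2)$ and covariance $I_0^{-1}+O(L\rho)$. So (F2) allows us to replace $W$ by $\zeta\sim\mathcal N(0,I_0^{-1})$, at a cost of $n^{-1/6+o(1)}$. Finally, a direct cancellation of densities gives
\[
\E h(\zeta)=\E\min\{1,(r-|\zeta'|)_+\},\qquad\zeta'\sim\mathcal N(0,\Gamma).
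\]
This lies in $[1-Ce^{-cr^2},1]$, because $\Gamma\preceq I_0^{-1}$. All the errors are $o(f)$.
\end{proof}

Thus $(1-3f)Z\le1$, and Step 3 is well defined. The returned point has density
\begin{equation}\label{eq:ell}
\ell_P(y)=(1-3f)\,\E_P\big[\kappa(y)\mathbf 1\{\hat P\in\cA\}\big].
\end{equation}

\begin{lemma}[Domination]\label{lem:dom}
For every $P\in\cP$ and $y\in\cY^n$, we have $\E_P[\kappa(y)\mathbf 1\{\hat P\in\cA\}\mid P_0]\le(1+f)\,q^n_{\theta(P)}(y)$.
\end{lemma}

\begin{proof}
Write $\theta:=\theta(P)$. We may assume that $y\in\cG$ and $|z-\theta_0|\le2L\rho$. Put
\[
J:=nK(z,\theta),\qquad A:=\E_P\big[b(\sqrt n(z-\hat\theta))\mathbf 1\{\hat P\in\cA\}\mid P_0\big].
\]
By Lemma~\ref{lem:lik}, it suffices to prove that
\begin{equation}\label{eq:goal}
A\le(1+f)\exp\big(-J-n^{-1/13}(1+J)\big).
\end{equation}

\emph{Case 1: $J\le L/20$ and $D(P,P_0)>5\rho$.} Here $\hat P\in\cA$ forces $D(\hat P,P)>\rho$. By (F4),
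\[
A\le(2/\eps)^{d/2}\,C/(\rho\sqrt N)=n^{-1/6+o(1)}.
\]
The right side of \eqref{eq:goal} is at least $n^{-1/20}/2$, so \eqref{eq:goal} holds.

\emph{Case 2: $J\le L/20$ and $D(P,P_0)\le5\rho$.} By (R2) and (R3), the vector $\sqrt n(\hat\theta-\theta)$ has mean $O(n^{-1/6})$ and covariance $(n/N)(\Sigma_0+O(\rho))$. Let $v:=\sqrt n(z-\theta)$ and $\zeta\sim\mathcal N(0,(n/N)\Sigma_0)$. Using $b\le b_0$ and (F2),
\[
A\le\E b_0(v-\zeta)+n^{-1/6+o(1)}=e^{-v^\top I_0v/2}+n^{-1/6+o(1)}.
\]
The equality is a Gaussian convolution, and uses $\Gamma+(n/N)\Sigma_0=I_0^{-1}$. Since $|v|^2\le CL$ and $|z-\theta_0|\le2L\rho$, Lemma~\ref{lem:smooth} gives $v^\top I_0v/2=J+O(L^2\rho)$. As $e^{-J}\ge n^{-1/20}$, we obtain $A\le e^{-J}(1+n^{-1/10})$. This implies \eqref{eq:goal}, because $n^{-1/13}(1+J)=o(f)$.

\emph{Case 3: $J>L/20$.} Let $E:=\{\hat P\in\cA,\ |\hat\theta-z|\le r/\sqrt n\}$, so that $A\le(2/\eps)^{d/2}P^N(E)$. Assume $P^N(E)>0$, and let $F$ be the conditional law, given $E$, of one of the $N$ observations. By exchangeability, $F=\E[\hat P\mid E]$. By convexity, $F\in\cA$ and $w:=\tau(F)$ satisfies $|w-z|\le r/\sqrt n$. Relative entropy with respect to a product measure is superadditive, so
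\[
\log\frac1{P^N(E)}=\KL\big(P^N(\cdot\mid E)\,\|\,P^N\big)\ge N\,\KL(F\|P).
\]
We have $\sqrt n|z-\theta|\ge c\sqrt L$ and $r=o(\sqrt L)$. Hence $|w-\theta|\ge n^{-1/2}$, and the pair $(F,P)$ is admissible in \eqref{eq:Rn}. It follows that $N\,\KL(F\|P)\ge(1+\eps)nK(w,\theta)$. By the gradient bound in Lemma~\ref{lem:smooth}(b),
\[
nK(w,\theta)\ge J-Cr\big(\sqrt n|z-\theta|+r\big)\ge J\big(1-C'L^{-1/6}\big).
\]
Since $L^{-1/6}=o(\eps)$, we conclude that $A\le(2/\eps)^{d/2}e^{-(1+\eps/2)J}$. This implies \eqref{eq:goal}, because $\eps J\ge L^{7/8}/20$ dominates both $\log(1/\eps)$ and $n^{-1/13}(1+J)$.
\end{proof}

Part (a) of Theorem~\ref{thm:block} follows from \eqref{eq:ell}, Lemma~\ref{lem:dom} and $(1-3f)(1+f)\le1-f$.

For part (b), fix $P$. By (F4), with probability at least $1-Cn^{-1/12}$ the empirical law in Step 1 is within $\rho$ of $P$, and then $D(P_0,P)\le3\rho$. On this event $R_n(P_0)\le\Rbar(P)+o(1)$ by Lemma~\ref{lem:usc}, and $|\tau(P)-\theta_0|\le C\rho$ by (R2) and (R3). By (F4) again, Step 2 then fails with probability at most $n^{-1/6+o(1)}$. By Lemma~\ref{lem:mass}, Step 3 fails with probability at most $4f$. These probabilities sum to at most $5f$. \qed

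\subsection{Proof of Lemma \ref{lem:coin}}

Put $h_1:=h$ and $\delta_j:=2^{1-j}\delta$. Suppose that $h_j$ is estimable, with values in $[\delta_j,1-\delta_j]$. Choose a $[0,1]$-valued statistic $A_j$ with $\sup_P\E_P|A_j-h_j(P)|\le\delta_j/2$, and put
\[
a_j(P):=\E_PA_j,\qquad h_{j+1}:=2h_j-a_j.
\]
Then $h_{j+1}$ takes values in $[\delta_{j+1},1-\delta_{j+1}]$. It is estimable, since $a_j$ can be estimated by averaging independent copies of $A_j$. By induction,
\[
h=\sum_{j\le m}2^{-j}a_j+2^{-m}h_{m+1},\qquad\text{so}\qquad h=\sum_{j\ge1}2^{-j}a_j.
\]
The algorithm draws $j$ with probability $2^{-j}$, computes $A_j$, and returns $1$ with probability $A_j$. \qed

\medskip
Every sample size in this construction can be taken to be an explicit function of $\delta$ and of the accuracy of the estimators of $h$. If these depend measurably on an extra argument $y$, then so does the algorithm.

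\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{Part (a).}
Fix $P'$ with $\theta':=\theta(P')\ne\theta:=\theta(P)$ and $k:=\KL(P\|P')<\infty$. Write $K:=K(\theta,\theta')$. Take $0<\gamma<K/k$, and choose $\eta>0$ with $\gamma(k+\eta)<K-\eta$. With $t:=\lfloor\gamma n\rfloor$, the event
\[
E_n:=\Big\{N_n\le t,\quad\sum_{i\le t}\log\frac{dP}{dP'}(X_i)\le\gamma n(k+\eta),\quad\sum_{i\le n}\log\frac{q_\theta}{q_{\theta'}}(Y_i)\ge n(K-\eta)\Big\}
\]
belongs to $\cF_t$. Under $P'$ the outputs are i.i.d.\ $Q_{\theta'}$. A change of measure followed by Markov's inequality gives
\[
\Pb_P(E_n)\le e^{\gamma n(k+\eta)}\,\Pb_{P'}(E_n)\le e^{\gamma n(k+\eta)-n(K-\eta)},
\]
which is summable in $n$. By the strong law, the last two conditions in $E_n$ hold eventually, $P$-a.s. Hence $N_n>\gamma n$ eventually, $P$-a.s. Now let $\gamma$ increase to $R(P)$ along a sequence of choices of $P'$.

\paragraph{Part (b).}
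We first simulate one block of $n$ outputs. Run the sampler of Theorem~\ref{thm:block}, and put $\bar\ell_P:=q^n_{\theta(P)}-\ell_P$. The sampler fails with probability $\int\bar\ell_P$. It therefore suffices, upon failure, to draw from $\bar\ell_P/\int\bar\ell_P$ using fresh observations.

Let $\nu(y):=\prod_i\max_{\theta\in\Theta_1}q_\theta(y_i)$, which is integrable by Definition~\ref{def:smooth}. For fixed $y$, put $h_y(P):=\bar\ell_P(y)/(2\nu(y))$. By Theorem~\ref{thm:block}(a),
\[
0<\frac{f\min_{\theta\in\Theta}q^n_\theta(y)}{2\nu(y)}\le h_y(P)\le\frac12.
\]
The function $h_y$ is estimable. Indeed, by \eqref{eq:ell}, $\ell_P(y)$ is the mean of a bounded statistic of boundedly many observations. Also $q_\theta^n(y)$ is Lipschitz in $\theta$, and $\theta(P)$ is estimable by the procedure of Step 1, by (R3) and (F4).

Now repeatedly propose $y$ from $\nu/\int\nu$, and accept it with probability $h_y(P)$ using Lemma~\ref{lem:coin}. Each round ends a.s.\ and succeeds with the same positive probability. The accepted point has density proportional to $\bar\ell_P$. So the block has exactly the law $Q_{\theta(P)}^{\otimes n}$.

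To obtain a stream, simulate successive blocks of lengths $n_j:=\lceil e^{\sqrt j}\rceil$ for $j\ge j_0$, each from fresh observations and fresh randomness. Each block ends at a stopping time, so the blocks are independent and the simulator is exact. By Theorem~\ref{thm:block}(b), block $j$ reads at most $(\Rbar(P)+o(1))n_j$ observations, except with probability at most $5\exp(-j^{1/4})$. By Borel--Cantelli there are a.s.\ finitely many exceptions, and each has finite cost. Since $n_j/\sum_{i<j}n_i\to0$, we get $\limsup_nN_n/n\le\Rbar(P)$ a.s.

\paragraph{Part (c).}
We must show that $\Rloc(P)\le R(P)$. For finite models, $\Rloc=0$. For a smooth model, take $P'=P_{\beta+tu}$ and let $t\to0$. By Lemma~\ref{lem:smooth}(b), the ratio in \eqref{eq:rate} tends to
\[
\frac{u^\top\varphi'^\top I\varphi'u}{u^\top I_{\rm src}u}.
\]
For a mean model, take $dP'\propto e^{tu^\top x}dP$ with $\Sigma u\ne0$; if $\Sigma=0$ there is nothing to prove. The mean moves by $t\Sigma u+O(t^2)$, and $\KL(P\|P')=t^2u^\top\Sigma u/2+O(t^3)$. So the ratio tends to
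\[
\frac{u^\top\Sigma I\Sigma u}{u^\top\Sigma u}.
\]
In both cases the supremum over $u$ is the largest eigenvalue of $I\Sigma$. \qed

\section{Additional proofs}\label{app:other}

\subsection{Details of Example \ref{ex:sources}}\label{app:example}

For (a), take $G=0$ and $T_{P_0}\equiv\theta(P_0)$. Conditions (R2) and (R3) hold because distinct laws in $\cP$ are separated in $d_w$.

For (b), take $G=0$ and
\[
T_{P_{\beta_0}}:=\varphi(\beta_0)+\varphi'(\beta_0)(S_{\beta_0}-\beta_0),
\]
with $S$ computed in the source family, whose densities we denote by $p_\beta$. By Lemma~\ref{lem:smooth}, all the conditions hold with $|\beta-\beta_0|$ in place of $d_w$. It remains to show that $|\beta-\beta_0|\le C\,d_w(P_\beta,P_{\beta_0})$. The map $\beta\mapsto(2^{-j}\E_\beta g_j)_j\in\ell^1$ is $C^1$ and injective. Suppose that its derivative at $\beta$ vanishes in a direction $u$. Then the positive and negative parts of the signed measure $(u^\top\nabla\log p_\beta)\,dP_\beta$ have the same mass and the same integral against every $g_j$. So they coincide, which gives $u^\top I_{\rm src}u=0$ and $u=0$. An injective $C^1$ map with injective derivative is bi-Lipschitz on a compact convex set.

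For (c), take $G(x)=(x,xx^\top)$ and $T_{P_0}(x)=x$. By uniform integrability, $D$ induces the weak topology on $\cP$. The remaining conditions are immediate. \qed

\subsection{Proof of Proposition \ref{prop:mean}}

Let $P$ be supported on $[-1/2,1/2]$ with mean $\mu$. Fix $x>1$, and put $P_t:=(1-t)P+t\delta_x$. A Bernoulli($t$) variable is sub-Gaussian with variance parameter $(1-2t)/(2\log((1-t)/t))$ \citep{kearns1998}, and this tends to zero with $t$. Conditioning on the mixture component and using Hoeffding's lemma, we see that $P_t$ is sub-Gaussian with variance parameter $1/4+o(1)$. So it belongs to the source for small $t$.

Couple the two input streams by replacing each observation with $x$, independently with probability $t$. The first outputs then differ with probability at most $t\,\E_PN_1$. Their laws are $\mathcal N(\mu,1)$ and $\mathcal N(\mu+t(x-\mu),1)$, which are at total variation distance $(1+o(1))\,t(x-\mu)/\sqrt{2\pi}$. Letting $t\to0$ gives $\E_PN_1\ge(x-\mu)/\sqrt{2\pi}$, and $x$ is arbitrary. \qed

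\subsection{Proof of Corollary \ref{cor:subpsi}}

\paragraph{Compact $\Theta$.}
The class $\cP_\psi$ has a uniformly bounded exponential moment, so it is tight and the mean is weakly continuous on its closure. It is closed by Fatou's lemma, because $\theta\mapsto\psi_\theta(\lambda)$ is continuous wherever it is finite. So $\cP_\psi$ is a mean model. For $P,P'\in\cP_\psi$ with means $\theta,\theta'$, fact (F1) gives
\[
\KL(P\|P')\ge\sup_\lambda\{\lambda^\top(\theta-\theta')-\psi_{\theta'}(\lambda)\}=K(\theta,\theta').
\]
Hence $R\le1$. Expanding the CGF bound at $\lambda=0$ gives $\Sigma(P)\preceq I(\theta)^{-1}$, so $\Rloc\le1$. Taking $P'=Q_{\theta'}$ shows that $R(Q_\theta)=1$. Theorem~\ref{thm:main} now applies.

\paragraph{Sub-Gaussian laws with arbitrary mean.}
The lower bound follows by restricting the source. For the upper bound we adapt both stages of the construction. Let $\mu\in\R$ be the mean.

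\emph{The dominated sampler.} Let $x_0$ be the average of $\lceil n^{5/6}\rceil$ preliminary observations. Subtract $x_0$ from all later observations, run the sampler for $\Theta=[-2,2]$, and add $x_0$ to each output. Make two changes: replace $R_n$ by $\max\{R_n,1\}$, and fail if $|\theta_0|>3/2$. Put $\theta:=\mu-x_0$. Then $|\theta|\le1$ except with probability $2\exp(-n^{5/6}/2)$, so the proof of Theorem~\ref{thm:block}(b) goes through with rate one.

If $|\theta|\le2$, Lemma~\ref{lem:dom} applies unchanged. If $|\theta|>2$, then $|z-\theta|\ge1/4$ wherever $\kappa\ne0$. For the Gaussian family, $z=\bar y$ and $q^n_\theta(y)=q^n_z(y)e^{-J}$ exactly, with $J=n(z-\theta)^2/2$. The sub-Gaussian tail bound gives
\[
A\le(2/\eps)^{1/2}\exp\big(-N(|z-\theta|-r/\sqrt n)^2/2\big)\le e^{-J}.
\]
So $\ell_P\le(1-f)q^n_\mu$ for every $\mu\in\R$.

\emph{The repair.} Factor $q^n_\mu(y)=\phi_n(\bar y-\mu)g(y)$, where $\phi_n$ is the $\mathcal N(0,1/n)$ density and $g$ does not depend on $\mu$. Propose $\bar y$ as a fresh observation plus a standard Cauchy variable, and draw $y$ from the Gaussian conditional law given $\bar y$. The proposal density is $c_P(\bar y)g(y)$, where by Jensen's inequality
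\[
1\ge c_P(v):=\E_P\frac1{\pi(1+(v-X)^2)}\ge\frac1{\pi(2+(v-\mu)^2)}.
\]
For a large enough constant $C_n$, the acceptance probability $h(P):=\bar\ell_P(y)/(C_nc_P(\bar y)g(y))$ is at most $1/2$. For fixed $y$, it has three further properties:
\begin{itemize}
\item it is estimable on each set $\{|\mu|\le m\}$;
\item it tends to zero uniformly as $|\mu|\to\infty$;
\item it is at least $e^{-C(1+\mu^2)}$, for some $C=C(y,n)$.
\end{itemize}
It remains to simulate a coin with probability $h(P)$.

Put $w_j:=\frac12(3/4)^{j-1}$ and $h_1:=h$. Suppose that $h_j$ is estimable on bounded ranges of $\mu$, and that $4^{1-j}h\le h_j\le\min\{h,w_j\}$. Choose $m$ so that $h\le w_{j+1}$ whenever $|\mu|>m$. Let $\hat h\in[0,w_j]$ estimate $h_j$ on $\{|\mu|\le m+2\}$, let $\bar X$ be an average of $k$ observations, and put
\[
A_j:=\tfrac12\hat h\,\mathbf 1\{|\bar X|\le m+1\},\qquad a_j:=\E_PA_j.
\]
On $\{|\mu|\le m+2\}$ the function $h_j$ is bounded away from zero. So if $\hat h$ is accurate enough and $k$ is large enough, then $a_j\le3h_j/4$ on that set, and $a_j\ge h_j/4$ on $\{|\mu|\le m\}$. For $|\mu|>m+2$ and large $k$, the lower bound on $h$ gives
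\[
a_j\le e^{-k(|\mu|-m-1)^2/2}\le3h_j/4.
\]
Thus $h_{j+1}:=h_j-a_j$ satisfies the induction hypothesis, and $h=\sum_ja_j$. Since $0\le A_j\le w_j/2$ and $\sum_jw_j/2=1$, we may draw $j$ with probability $w_j/2$ and return $1$ with probability $2A_j/w_j$. The blocks are then assembled as in the proof of Theorem~\ref{thm:main}(b). \qed

\subsection{Proof of Corollary \ref{cor:bounded}}

Let $P'$ have mean $\theta'=\theta+\Delta$.

For (a), Pinsker's inequality gives $\KL(P\|P')\ge2\Delta^2$, so $R\le1/4$. For the lower bound, let $P'$ be the equal mixture of $P$ and a point mass at the endpoint farther from $\theta$. Then $|\Delta|\ge1/4$ and $\KL(P\|P')\le\log2$, so $R\ge1/(32\log2)>1/25$.

For (b), the lower bound is $\Rloc$. For the upper bound, assume $\Delta>0$ by symmetry. Put $v:=\sigma^2+\Delta^2$ and take $t\in[0,1)$. The variable $1+t(\theta'-X)$ is positive and has mean one under $P'$. Also $\log(1+u)\ge u-u^2/(2(1-t))$ for $u\ge-t$. By (F1),
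\[
\KL(P\|P')\ge t\Delta-\frac{vt^2}{2(1-t)}.
\]
Choosing $t=\Delta/(v+\Delta)$ gives $\KL(P\|P')\ge\Delta^2/(2(\sigma^2+2\Delta))$. For the Cauchy family, $K=\log(1+\Delta^2/(4s^2))$ \citep{chyzak2019}, and this is at most $\min\{\Delta^2/(4s^2),\,\Delta/(2s)\}$. Therefore
\[
\frac{K}{\KL(P\|P')}\le\frac{2\sigma^2K}{\Delta^2}+\frac{4K}{\Delta}\le\frac{\sigma^2}{2s^2}+\frac2s,
\]
as claimed. \qed

\end{document}
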